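\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[numbers]{natbib}

\newcommand{\BTC}{\mathcal{BTC}}
\newcommand{\MN}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{Rapid mixing of local moves on tree-child phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayesian methods explore spaces of phylogenetic networks through random sequences of rearrangement moves. Many of these spaces are known to be connected. To our knowledge, however, polynomial bounds on the time that a random walk needs to approach equilibrium are available only for trees.

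We prove that the random walk by rooted nearest neighbour interchanges on the binary tree-child networks with $n$ leaves and $k$ hybrid nodes mixes in time polynomial in $n$, uniformly in $k$. The result extends to prune-and-regraft moves and to chains that change $k$. It also holds, with a bound polynomial in $n+k$, for arbitrary binary networks, provided that parallel arcs are allowed and each network is weighted by the inverse of its number of automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages can merge, by hybridization, recombination or lateral transfer, as well as split. There are far too many of them for an exhaustive search, so inference methods pass from one network to another by small modifications. The usual ones are the rSPR moves, which reattach one end of an arc, and their local version, the rNNI moves \citep{GIJ}. In Bayesian inference these moves drive a Markov chain, and two questions arise: whether the chain can reach every network, and how long it takes to forget its starting point.

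The first question has received much attention. Connectedness, often with a bound on the diameter, is known under various moves for general networks \citep{GIJ,JJE}, tree-child networks \citep{BLS,Kla}, tree-based networks \citep{EFM} and orchard networks \citep{orchard}. The effect of symmetries on the stationary distribution has recently been studied in \citep{MH}.

The second question is harder, since a graph of small diameter can still have narrow bottlenecks. For trees under the uniform distribution, polynomial bounds go back to Aldous \citep{Ald} and Schweinsberg \citep{Sch}. Rooted NNI and SPR moves are treated in \citep{SHK}, and the order of the mixing time of Aldous's chain has just been determined \citep{FT}. We know of no polynomial bound for any of the above spaces of networks. A new difficulty there is that a move must not create a directed cycle, and this depends on the whole network.

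Our main result (Theorem~\ref{thm:main}) answers the second question for binary tree-child networks \citep{CRV}: for every number of hybrid nodes, the rNNI walk converges to the uniform distribution in a number of steps polynomial in the number of leaves. The theorem also covers the space of all binary networks with parallel arcs allowed, weighted by their symmetries. As a consequence, we obtain rapid mixing on the set of all tree-child networks with $n$ leaves when arcs can be inserted and deleted (Corollary~\ref{cor:all}). The degree of our polynomial is large, and we make no attempt to optimize it.

Cardona, Pons and Scornavacca \citep{CPS} showed that a tree-child network can be dismantled one leaf at a time, and rebuilt in a unique way from a record of where each leaf was attached. They remove the leaves in the order of their labels. The record is then subject to a global acyclicity condition, which they drop in order to bound the number of networks. We encode a network by a depth-first search, which gives a similar record. Our record is a word, and acyclicity becomes a condition on the order of its letters. Words of this kind were used to count tree-child networks in \citep{FYZ,CFL}, with a breadth-first order, and depth-first spanning trees were used to count other acyclic graphs in \citep{GGKW}. What matters here is that, in depth-first order, a small change in the word is a small change in the network. We then rule out bottlenecks among words by convex geometry, in the spirit of the work of Karzanov and Khachiyan on linear extensions \citep{KK}. Our words are not the linear extensions of a single poset, and we overcome this with the log-concavity of the elementary symmetric polynomials.

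Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:coding} encodes networks by words. In Section~\ref{sec:expansion} we show that the space of codes has no bottleneck, and in Section~\ref{sec:simulation} we reproduce the elementary changes of a code by rNNI moves. The mixing bounds are deduced in Section~\ref{sec:mixing}, and Section~\ref{sec:conclusion} discusses their scope.

\section{Preliminaries}\label{sec:prelim}

A \emph{multinetwork} over $[n]=\{1,\dots,n\}$ is a directed acyclic graph, possibly with parallel arcs, whose nodes have the following pairs (indegree, outdegree): $(0,1)$ for a single \emph{root}; $(1,0)$ for the \emph{leaves}, which are bijectively labeled by $[n]$; $(1,2)$ for the \emph{internal tree nodes}; and $(2,1)$ for the \emph{hybrid nodes}. Leaves also count as tree nodes. We write $\MN_{n,k}$ for the set of isomorphism classes of multinetworks with $k$ hybrid nodes, and we put $M=n+k$, always assuming $M\ge2$. Such a multinetwork has $M-1$ internal tree nodes and $2n+3k-1\le 3M$ arcs.

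A multinetwork is a \emph{binary tree-child network} if every node other than a leaf has a child that is a tree node. It then has no parallel arcs, and $k\le n-1$. These networks form the set $\BTC_{n,k}$, and $\BTC_n=\bigcup_k\BTC_{n,k}$.

Automorphisms act on nodes and arcs, and fix the leaves. Throughout, $\NN$ is either $\BTC_{n,k}$ or $\MN_{n,k}$, and $\pi$ is the probability distribution on $\NN$ with
\[
\pi(N)\ \propto\ 1/|\Aut N|.
\]
This is the distribution obtained by choosing uniformly among networks in which all nodes and arcs are labeled, and keeping only the leaf labels. Tree-child networks have no nontrivial automorphism \citep{CPS}, so on $\BTC_{n,k}$ \emph{the distribution $\pi$ is uniform}.

A \emph{plane version} of $N$ specifies a left and a right outgoing arc at each internal tree node. An automorphism that preserves these choices fixes every arc, so $N$ has $2^{M-1}/|\Aut N|$ non-isomorphic plane versions.

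\begin{defn}[see \citep{GIJ,orchard}]
Let $v$ be an internal tree node and $e$ one of its outgoing arcs, or let $v$ be a hybrid node and $e$ one of its incoming arcs. The other two arcs at $v$ form a path $(p,v),(v,c)$. We \emph{detach} $v$ by replacing them with an arc $(p,c)$, while keeping $e$. If $G$ is the resulting graph and $a\ne e$ is one of its arcs, $G[a]$ denotes the result of inserting $v$ in $a$. When $G[a]$ is acyclic, passing to it is an \emph{rSPR move}. It is a \emph{tail move} if $v$ is a tree node and a \emph{head move} otherwise. It is an \emph{rNNI move} if $a$ shares an endpoint with $(p,c)$.
\end{defn}

Both kinds of move are reversible, and a multinetwork admits at most $18M^2$ rSPR moves. The word \emph{distance} will always refer to rSPR moves in $\MN_{n,k}$.

\begin{lem}\label{lem:ball}
At most $(19M^2)^q$ multinetworks are within distance $q$ of a given $N$, and each such $N'$ satisfies $|\Aut N|\le(18M^2)^q|\Aut N'|$.
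\end{lem}

\begin{proof}
The first claim is clear, and for the second we may take $q=1$. Moves act reversibly on plane versions, each new arc taking the side of the arc that it replaces. Every plane version of $N'$ is one move away from a plane version of $N$, and each of the latter admits at most $18M^2$ moves. Hence $N'$ has at most $18M^2$ times as many plane versions as $N$.
\end{proof}

Two elements $N,N'\in\NN$ are \emph{$q$-linked} if they are joined by a sequence of rNNI moves, of any length, all of whose terms belong to $\NN$ and are within distance $q$ of $N$. We say \emph{linked} when $q$ is an absolute constant. Reversing a link, or concatenating a bounded number of links, gives another link.

We use the following facts on Markov chains \citep{LP}. Let $P$ be reversible with respect to $\pi$, and lazy, that is, $P(N,N)\ge1/2$ for all $N$. Put
\[
Q(V,V')=\sum_{N\in V,\,N'\in V'}\pi(N)P(N,N'),\qquad
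\Phi=\min_{0<\pi(V)\le1/2}\frac{Q(V,V^c)}{\pi(V)}.
\]
The spectral gap $\gamma$ of $P$ satisfies $\gamma\ge\Phi^2/2$. The \emph{mixing time} $t_{\rm mix}(\varepsilon)$ is the number of steps needed to come within total variation distance $\varepsilon$ of $\pi$ from every initial state, and
\begin{equation}\label{eq:mix}
t_{\rm mix}(\varepsilon)\le\Bigl\lceil\gamma^{-1}\log\frac1{\varepsilon\min\pi}\Bigr\rceil.
\end{equation}
Finally, if $X,X'$ are consecutive states of a stationary reversible chain with gap $\gamma$, then $\Var g(X)\le\frac1{2\gamma}\EE(g(X)-g(X'))^2$ for every function $g$.

\section{Coding of networks}\label{sec:coding}

In this section we encode both classes of networks with a single family of words.

\begin{defn}
For $m\ge1$ and $0\le k\le m$, let $W_{m,k}$ be the set of words that use exactly once each of the letters $S_1,\dots,S_m,R_1,\dots,R_m$ and $F_j$ ($j\in A$), for some $k$-subset $A\subseteq[m]$, and satisfy these conditions:
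\begin{itemize}
\item the letters $S_j$ appear in increasing order, and so do the letters $R_j$;
\item $S_j$ precedes $R_j$ for all $j$, and $F_j$ precedes $S_j$ for all $j\in A$.
\end{itemize}
Two words of $W_{m,k}$ are \emph{adjacent} if one is obtained from the other by
\begin{itemize}
\item[(W1)] deleting a letter $F_j$ and inserting a letter $F_{j'}$, where $j'=j$ is allowed; or
\item[(W2)] interchanging two consecutive letters $S_i$ and $R_j$.
\end{itemize}
\end{defn}

\subsection{Tree-child networks}

A \emph{scheme} is a plane tree with a root of outdegree one, leaves labeled by $[n]$, $n-1$ nodes with two children, called \emph{forks}, and $k$ further nodes with one child, called \emph{tokens}. In addition, each token sends an \emph{arrow} to a fork, and no fork receives two arrows. A fork that receives an arrow is \emph{marked}. The scheme is \emph{acyclic} if its arcs and arrows form no directed cycle. It is a \emph{code} if every token precedes its fork in preorder. Codes are clearly acyclic.

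Given an acyclic scheme $T$, we subdivide the right arc of each marked fork with a new node, and we turn the arrow to that fork into an arc to the new node. Call the result $\nu(T)$. It is acyclic, because contracting the arcs from the forks to the new nodes would turn a cycle into a closed walk of $T$. The new nodes are its hybrid nodes, and every node other than a leaf has a tree child. Hence $\nu(T)\in\BTC_{n,k}$.

\begin{prop}\label{prop:code}
Every $N\in\BTC_{n,k}$ is the image under $\nu$ of exactly $2^{n-1-k}$ codes.
\end{prop}

\begin{proof}
The parents of the hybrid nodes are $2k$ distinct internal tree nodes, which leaves $n-1-k$ other internal tree nodes. Thus $N$ has $2^{n-1-k}$ plane versions in which every hybrid node is the right child of both its parents. The network of a code inherits such a plane version from the code. We show that each of them comes from exactly one code.

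We explore the plane version with a stack, which initially holds the child of the root. Suppose that we pop an internal tree node $u$, with left child $a$ and right child $b$.
\begin{itemize}
\item If $b$ is a hybrid node whose other parent has not been popped, we declare $u$ a token with child $a$, and push $a$.
\item Otherwise, let $b'=b$ if $b$ is a tree node, and let $b'$ be the child of $b$ if $b$ is hybrid. We declare $u$ a fork with children $a,b'$, and push $b'$ and then $a$. If $b$ is hybrid, we draw an arrow from its other parent to $u$.
\end{itemize}
A tree node is pushed at most once, and it is pushed if all the tree nodes above it are popped. Since $N$ is acyclic, every tree node is pushed. We obtain a scheme whose preorder is the order of popping, hence a code, and it gives the plane version we started from. Conversely, suppose that we start from $\nu(T)$ for a code $T$. By induction, the nodes are popped in the preorder of $T$. As tokens precede their forks, the procedure returns $T$.
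\end{proof}

List the nodes of a code in preorder, omitting the root and the last leaf. Write $S_j$ for the $j$-th fork, $R_j$ for the $j$-th leaf, and $F_j$ for the token that points to the $j$-th fork. By the usual description of plane trees through their preorder sequences, this identifies a code with a word of $W_{n-1,k}$ together with an ordering of the leaf labels. For example, $W_{2,0},W_{2,1},W_{2,2}$ have $2,7,7$ elements, which gives the known value $|\BTC_3|=3+21+42=66$.

\begin{rmk}\label{rmk:last}
No token comes after the last fork $z$ of a code, so both children of $z$ are leaves. For $n\ge3$, delete the right child of $z$, and suppress $z$ and its token, if it has one. The result is a code with one leaf less, and the effect on the network is the reduction of \citep{CPS} at that leaf. A code is therefore the record of a unique sequence of augmentations. We shall use this removable leaf again in Section~\ref{sec:simulation}.
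\end{rmk}

\subsection{Multinetworks}

Explore a plane version of $N\in\MN_{n,k}$ in depth-first order, left arcs first. On reaching a hybrid node for the first time we backtrack, and on reaching it for the second time we continue. Since $N$ is acyclic, every arc is traversed. At each hybrid node, disconnect the incoming arc that was traversed first, and let it end in a new node, called a \emph{stub}.

The result is a plane tree with $m=n+k-1$ binary nodes, $m+1$ \emph{ends} (leaves or stubs), and $k$ unary nodes besides the root. Each of these unary nodes is paired with its own stub, which precedes it in preorder. Such trees are the \emph{codes} for $\MN_{n,k}$. Conversely, if we identify each stub of a code with its unary node, all arcs go forward in preorder. We thus get a plane multinetwork, whose exploration returns the code. So codes are in bijection with plane versions.

The last node in preorder cannot be a stub, so it is a leaf. Omit it and the root, and list the other nodes in \emph{reverse} preorder. Write $S_j$ for the $j$-th end in the list, $R_j$ for the $j$-th binary node, and $F_j$ for the unary node paired with the $j$-th end. This identifies a code with a word of $W_{n+k-1,k}$ together with an ordering of the leaf labels.

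\subsection{Adjacent codes}

In both cases we have a set $\CC$ of codes, with $n!$ codes for each word of some $W_{m,k}$ with $m<M$. We also have a map $\nu\colon\CC\to\NN$ that sends the uniform distribution to $\pi$.

\begin{defn}
Two codes are \emph{adjacent} if they differ by a transposition of two leaf labels, or if their words are adjacent and their labels are in the same order. We make one exception, for $\MN_{n,k}$ and a change (W1) with $j'\ne j$. There the label of the end $j'$ passes to the end $j$, and all other ends keep their labels.
\end{defn}

Thus, for any two adjacent words, adjacency of codes gives a bijection between their sets of codes.

\section{Bounding the bottlenecks}\label{sec:expansion}

We now show that every set of codes has a large boundary. We write $\lambda$ for the uniform distribution on words or on codes. For a set $U$ of words or codes, $\partial U$ consists of the elements, inside or outside $U$, that are adjacent to an element on the other side.

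We need two classical results. The first, due to Marcus and Lopes \citep{ML}, says that the elementary symmetric polynomial $\sigma_k$ is log-concave on the positive orthant; in fact $\sigma_k^{1/k}$ is concave for $k\ge1$. The second is an isoperimetric inequality \citep{DF,LS}. Let $\mu$ be a probability measure with log-concave density on a convex body $K$ of diameter $D$. If $K$ is partitioned into measurable sets $K_1,K_2,K_3$, with $K_1$ and $K_2$ at distance at least $t$, then $\mu(K_3)\ge(2t/D)\min\{\mu(K_1),\mu(K_2)\}$. Applying this to the level sets of a smooth function $h$ and using the coarea formula gives
\begin{equation}\label{eq:iso}
\iint|h(x)-h(x')|\,d\mu(x)\,d\mu(x')\le D\int|\nabla h|\,d\mu .
\end{equation}

\subsection{A continuous model}

Put $W=W_{m,k}$, $L=2m+k$ and $\delta=1/L$, and consider the convex body
\[
K=\{(s,r)\in[0,1]^{2m}: s_1\le\dots\le s_m,\ r_1\le\dots\le r_m,\ s_j\le r_j\text{ for all }j\}.
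\]
Let $\Omega$ be the set of triples $(x,A,f)$, where $x=(s,r)\in K$, $A$ is a $k$-subset of $[m]$, and $f\in\prod_{j\in A}[-\delta,s_j]$. We give $\Omega$ Lebesgue measure for each $A$, call the total mass $Z$, and write $\PP$ for the normalized measure. Placing $S_j,R_j,F_j$ at the points $s_j,r_j,f_j$ of the real line defines, almost everywhere, a word $w=w(x,A,f)\in W$.

The region that gives a fixed word contains an order simplex of $[0,1]^L$ and is contained in one of $[-\delta,1]^L$. Its volume is therefore between $1/L!$ and $(1+\delta)^L/L!\le3/L!$. Hence
\begin{equation}\label{eq:compare}
Z\ge|W|/L!,\qquad \tfrac13\lambda(U)\le\PP(w\in U)\le3\lambda(U)\quad\text{for all }U\subseteq W.
\end{equation}
Put $\zeta_j=s_j+\delta\ge\delta$. The law $\mu$ of $x$ has density $\varphi/Z$ on $K$, where
\[
\varphi(x)=\sigma_k(\zeta_1,\dots,\zeta_m),
\]
so it is log-concave.

Fix $U\subseteq W$ and define
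\[
h(x)=\PP(w\in U\mid x),\qquad \beta(x)=\PP(w\in\partial U\mid x).
\]
The hyperplanes $s_i=r_j$ cut $K$ into simplices, which we call \emph{cells}, one for each admissible order of the letters $S$ and $R$. On the interior of each cell $\varphi h$ is a polynomial, and $\varphi$ is positive on all of $K$. So $h$ is smooth on each cell, up to its boundary, but it may jump from one cell to the next.

\subsection{Moving the letters $F$}

We begin with the fluctuations of $w$ for a fixed $x$.

\begin{lem}\label{lem:fixed}
For $x$ in the interior of a cell, $h(x)(1-h(x))\le k\beta(x)$.
\end{lem}

\begin{proof}
For $k=0$ both sides vanish, so let $k\ge1$. All probabilities below are conditional on $x$. The set $A$ has probability proportional to $\prod_{j\in A}\zeta_j$, and given $A$ the $f_j$ are independent. Put $h_A=\PP(w\in U\mid A)$. Resampling one $f_j$ changes $w$, if at all, by (W1). The Efron--Stein inequality therefore gives $\EE[h_A(1-h_A)]\le k\beta/2$. It remains to prove that $\Var h_A\le k\beta/2$.

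Consider the chain that removes a uniform element of $A$ and then adds an element $j$ outside the remaining set, with probability proportional to $\zeta_j$. It is reversible for the law of $A$, and its gap is at least $1/k$. This is a special case of \citep{ALOV}, but a direct argument is short. Take two states $C\cup\{i\}$ and $C\cup\{i'\}$, with $\zeta_i\ge\zeta_{i'}$. With probability $1/k$ we remove $i$ and $i'$, and the two copies can be made equal. Otherwise we remove the same element from both. Each $j\notin\{i,i'\}$ is then at least as likely to be added to the first copy as to the second. So we can arrange that, whenever the second copy adds some $j\ne i$, the first one adds $j$ too. Whether the second copy adds $i$ or not, the resulting sets differ in at most one element. By path coupling the chain contracts distances by a factor $1-1/k$, which gives the bound on the gap \citep[Chapters 13 and 14]{LP}.

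Let $A'$ be obtained from $A$ by one step. Using the same $f_j$ for $j\in A\cap A'$ couples the two words so that they are equal or adjacent. Hence $|h_A-h_{A'}|\le\PP(w\in\partial U\mid A)$, and
\[
\Var h_A\le\tfrac k2\,\EE(h_A-h_{A'})^2\le\tfrac k2\,\EE|h_A-h_{A'}|\le k\beta/2.\qedhere
\]
\end{proof}

\subsection{Moving the letters $S$ and $R$}

Next we bound the variation of $h$, first inside the cells and then across them.

\begin{lem}\label{lem:gradient}
In the interior of a cell, every partial derivative of $h$ has absolute value at most $2kL(2k+1)\beta(x)$.
\end{lem}

\begin{proof}
Fix $x_0$ and put $h_0=h(x_0)$. Consider
\[
\Psi(x)=\varphi(x)(h(x)-h_0)=\sum_A\int\bigl(\one_U(w(x,A,f))-h_0\bigr)\,df,
\]
where the integrand is taken to be zero outside $\prod_{j\in A}[-\delta,s_j]$. At $x_0$ we have $\nabla\Psi=\varphi\nabla h$.

Increase one coordinate of $x_0$ from $y$ to $y+\eta$, for a small $\eta>0$. The integrand can change only where some $f_j$ lies in $[y,y+\eta]$. The set where two of them do has measure $O(\eta^2)$, so suppose that only $f_j$ does. We may assume that $f_i\in[-\delta,s_i]$ for all $i\ne j$, since otherwise the integrand stays zero.

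Both before and after the change, the integrand is either zero or $\one_U(w')-h_0$ for some word $w'$. Let $\tilde f$ be obtained from $f$ by replacing $f_j$ with any value $\tilde f_j\in[-\delta,s_j]$, and let $\tilde w=w(x_0,A,\tilde f)$. The words $w'$ and $\tilde w$ differ at most in the position of $F_j$, so
\[
|\one_U(w')-h_0|\le|\one_U(\tilde w)-h_0|+\one_{\partial U}(\tilde w).
\]
The integrand thus changes by at most twice the right-hand side. Average this bound over $\tilde f_j$, which ranges over an interval of length at least $\delta$. Then integrate over $f$, and sum over $A$ and over the $k$ indices $j\in A$. We find that $\Psi$ changes by at most
\[
\frac{2k\eta}{\delta}\,\varphi(x_0)\,\EE\bigl[\,|\one_U(w)-h_0|+\one_{\partial U}(w)\bigm| x_0\bigr]+O(\eta^2).
\]
The expectation equals $2h_0(1-h_0)+\beta(x_0)$, which is at most $(2k+1)\beta(x_0)$ by Lemma~\ref{lem:fixed}.
\end{proof}

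For a facet $\Sigma$ shared by two cells, let $[h]$ be the absolute value of the jump of $h$ across $\Sigma$. Put $J=Z^{-1}\sum_\Sigma\int_\Sigma\varphi\,[h]$, where the integrals are with respect to surface measure.

\begin{lem}\label{lem:jump}
We have $J\le5L^2\lambda(\partial U)$.
\end{lem}

\begin{proof}
Each $\Sigma$ lies in a hyperplane $s_i=r_j$. For $x$ in its relative interior and almost every $(A,f)$, the two ways of breaking the tie give words related by (W2). So $\varphi[h]$ is at most the measure of the set of $(A,f)$ for which both words lie in $\partial U$.

When we integrate and sum over $\Sigma$, a word of $\partial U$ contributes for fewer than $L$ pairs of consecutive letters. Each contribution is at most the area of the face of an order simplex of $[-\delta,1]^L$ on which two consecutive coordinates are equal. This area is $\sqrt2(1+\delta)^{L-1}/(L-1)!\le5L/L!$. The claim follows from $Z\ge|W|/L!$.
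\end{proof}

\begin{prop}\label{prop:words}
There is an absolute constant $C$ such that $\lambda(U)\lambda(U^c)\le Cm^4\lambda(\partial U)$ for all $U\subseteq W_{m,k}$.
\end{prop}

\begin{proof}
Apply \eqref{eq:iso} to mollifications of $h$ on slightly smaller homothetic copies of $K$, and pass to the limit. Since $\varphi$ is continuous and $K$ has diameter at most $\sqrt{2m}$, we get
\[
\iint|h(x)-h(x')|\,d\mu\,d\mu\le\sqrt{2m}\Bigl(\int|\nabla h|\,d\mu+J\Bigr),
\]
where the gradient is taken inside the cells. As $0\le h\le1$, the left-hand side is at least $2\Var_\mu h$. Lemmas~\ref{lem:fixed}, \ref{lem:gradient} and~\ref{lem:jump} now give
\begin{align*}
\PP(w\in U)\,\PP(w\notin U)&=\int h(1-h)\,d\mu+\Var_\mu h\\
&\le\bigl(k+2mkL(2k+1)\bigr)\PP(w\in\partial U)+5\sqrt m\,L^2\lambda(\partial U).
\end{align*}
We conclude with \eqref{eq:compare}, using $k\le m$ and $L\le3m$.
\end{proof}

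\subsection{Adding the labels}

It remains to pass from words to codes.

\begin{prop}\label{prop:codes}
There is an absolute constant $C'$ such that $\lambda(U)\lambda(U^c)\le C'M^4\lambda(\partial U)$ for all $U\subseteq\CC$.
\end{prop}

\begin{proof}
For a word $w$, let $g(w)$ and $\theta(w)$ be the proportions of its $n!$ codes that lie in $U$ and in $\partial U$, respectively. For a uniform word we have $\EE\theta=\lambda(\partial U)$ and
\[
\lambda(U)\lambda(U^c)=\EE[g(1-g)]+\Var g.
\]
For $n\ge2$ the random transposition walk on $n$ labels has gap $2/n$ \citep{DS}, so $g(1-g)\le n\theta/4$. This also holds, trivially, for $n=1$.

If $w'$ is adjacent to $w$, the bijection between their codes shows that $|g(w)-g(w')|\le\theta(w)$. Put $U_t=\{w:g(w)>t\}$. Then $w\in\partial U_t$ implies $|t-g(w)|\le\theta(w)$, and Proposition~\ref{prop:words} gives
\[
\Var g\le\int_0^1\lambda(U_t)\lambda(U_t^c)\,dt\le Cm^4\int_0^1\lambda(\partial U_t)\,dt\le2Cm^4\,\EE\theta.\qedhere
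\]
\end{proof}

\section{Simulation by local moves}\label{sec:simulation}

Here we prove that adjacent codes give linked networks. Two of the devices that we use, moving a tail up to the root and borrowing the tail of another arc, appear in the connectedness proofs of Janssen et al.\ \citep{JJE}. Our task is to stay inside the class, and within bounded distance of the starting point.

\subsection{Tree-child networks}

We work with acyclic schemes, whose networks are automatically tree-child. Two such schemes are called linked if their networks are. We use two operations, neither of which alters the arrows.
\begin{itemize}
\item A \emph{flip} exchanges the two subtrees of a fork.
\item A \emph{relocation} of a token suppresses it and inserts it in an arc of the tree. To relocate a fork $u$, we choose one of its two subtrees, the \emph{load}. We remove $u$ with its load, join the parent of $u$ to the other child of $u$, and insert $u$ in an arc of the remaining tree, with the load on either side.
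\end{itemize}

Flipping an unmarked fork does not change the network. Flipping a marked fork moves its hybrid node from one of its outgoing arcs to the other, which is an rNNI move. Between acyclic schemes, a relocation of a token is a tail move. So is a relocation of a fork whose load is on the right both before and after.

A \emph{lift} is a tail move of this kind that takes $u$ to the arc entering its parent $v$. It is an rNNI move if $u$ is the left or only child of $v$. Otherwise it is achieved by flipping $v$, performing such an rNNI move, and flipping $v$ back.

\begin{lem}\label{lem:relocate}
Two acyclic schemes that differ by a relocation are linked.
\end{lem}

\begin{proof}
Let $u$ be the relocated node. After flips, we may assume that its load, if any, is on the right in both schemes. We apply the following procedure to each scheme. If $u$ is a token or an unmarked fork, we lift it until it is the child of the root. If $u$ is a fork marked by a token $f$, we first lift $f$ until it is the child of the root, and then lift $u$ until it is the child of $f$. Both schemes lead to the same result.

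We check that these lifts preserve acyclicity. Lifting a node $u$ replaces a path $p\to v\to u\to c$ with $p\to u\to v\to c$. A cycle of the new scheme cannot use an arrow into $u$, because such an arrow starts at a token whose parent is the root, and that token lies on no cycle. So the cycle can enter $u$ only from $p$. In the cycle, replace $p\to u\to v$ with $p\to v$, replace any other segment $p\to u\to y$ with $p\to v\to u\to y$, and replace $v\to c$ with $v\to u\to c$. This gives a closed walk in the old scheme, a contradiction.

Finally, every scheme met along the way is obtained from the initial one by at most two relocations and a bounded number of flips, through acyclic schemes. Its network is therefore within bounded distance of the initial network.
\end{proof}

\begin{prop}\label{prop:linkTC}
Adjacent codes for $\BTC_{n,k}$ give linked networks.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:relocate}, it is enough to join the two codes by a bounded number of flips and relocations, through acyclic schemes. Let $z$ be the last fork, and let $\ell'$ and $\ell$ be its left and right children, which are leaves by Remark~\ref{rmk:last}. There are four cases.

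\emph{(W1) with $j'=j$.} This is the relocation of a token.

\emph{(W2).} Start from the word in which $S_i$ comes first. The $i$-th fork $u$ has a leaf $x$ as its left child. Let $Y$ be its right subtree. Since the other word is valid, some node follows $Y$ in preorder; let $Y'$ be the subtree at that node. Relocate $u$, with load $Y$ on the left, to the arc entering $Y'$. This changes the segment $u\,x\,Y\,Y'$ of the preorder into $x\,u\,Y\,Y'$, as required.

\emph{Transposition of labels.} Every transposition is a product of at most three transpositions that involve the right child of $z$. So it suffices to exchange $\ell$ with another leaf $x$. If $x=\ell'$, we flip $z$. Otherwise, we relocate $z$ with load $\ell$ to the arc entering $x$, and then with load $x$ to the arc entering $\ell'$. The intermediate scheme is acyclic, because a fork whose children are both leaves lies on no cycle.

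\emph{(W1) with $j'\ne j$.} A token $f$ points to a fork $v$ in one code and to a fork $v'$ in the other. If $z$ is marked by a token other than $f$, call this token $g$. In both codes, relocate $g$ (if it exists) and then $f$ to the arc leaving the root. We obtain two codes that differ only in the target of $f$. In other words, they differ by exchanging the arrows, present or absent, into $v$ and $v'$. This exchange is a product of at most three exchanges between $z$ and a fork $u\in\{v,v'\}\setminus\{z\}$. At each of them, the only tokens that can point to $z$ or $u$ are $f$ and $g$.

We perform one such exchange in three steps.
\begin{enumerate}
\item Relocate $z$, with load $\ell$ on the right, to the arc entering $u$. Let $a$ and $b$ be the left and right children of $u$ at this point.
\item Relocate $u$, with the subtree at $b$ as load, to the arc $(z,\ell)$.
\item Relocate $u$, with load $\ell$ on the right, to the arc entering $\ell'$.
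\end{enumerate}
The tree is now the same as before, except that $z$ and $u$ have changed places, taking their arrows with them. This is the desired exchange.

It remains to check acyclicity. The tokens $f$ and $g$ stay above all the forks and lie on no cycle, so we may ignore their arrows. Then $z$ and $u$ are unmarked. Deleting $\ell$ and suppressing its parent yields the same graph at every stage, up to the names of $z$ and $u$. This graph is acyclic at the start, so all the stages are acyclic.
\end{proof}

\subsection{Multinetworks}

Since $\MN_{n,0}=\BTC_{n,0}$, we assume here that $k\ge1$.

Let $G$ be obtained from a multinetwork by detaching a hybrid node $v$ while keeping an arc $e$. Then $G$ is itself a multinetwork, with $v$ as an extra leaf. For a leaf $x\in[n]$, let $G_x$ be the result of inserting $v$ in the arc that enters $x$. It is always acyclic. Moreover, any tail move of $G$ induces a tail move of $G_x$, in which $v$ stays directly above $x$.

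\begin{lem}\label{lem:spr}
Two multinetworks that differ by an rSPR move are linked.
\end{lem}

\begin{proof}
Write them as $G[a]$ and $G[a']$, where $v$ is the detached node and $e$ is the arc that it keeps.

Suppose first that $v$ is a tree node. Then $G[a]$ is acyclic if and only if the tail of $a$ cannot be reached from $v$ in $G$. Any arc entering the tail of $a$ inherits this property. So we can slide $v$ upwards by rNNI moves until it reaches the arc leaving the root. We can do the same from $a'$. All the multinetworks met are within distance one of $G[a]$.

Suppose now that $v$ is a hybrid node and $e=(p,v)$. Then $G[a]$ is acyclic if and only if $p$ cannot be reached from the head of $a$. Any arc leaving the head of $a$ inherits this property. Sliding $v$ downwards, we link $G[a]$ to some $G_x$, and $G[a']$ to some $G_y$, with $x,y\in[n]$. It remains to link $G_x$ to $G_y$.

We claim that at most two tail moves turn $G$ into a multinetwork $G'$ in which the parent of $v$ is the child of the root. If $p$ is a tree node, we move the tail of $e$ to the arc leaving the root. Otherwise $p$ is a hybrid node, whose only child is $v$. Take a path from the root to $x$. Let $u$ be its last node from which $p$ can be reached, and let $e'$ be the arc of the path that leaves $u$. Then $u\ne p$, the node $u$ is a tree node, and $p$ cannot be reached from the head of $e'$. So we can move the tail of $e'$ to $e$. The parent of $v$ is now a tree node, and the claim follows.

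By the case of tail moves, $G_x$ is linked to $G'_x$, and $G_y$ is linked to $G'_y$. Let $a_0$ be the outgoing arc of the parent of $v$ in $G'$ that does not enter $v$. Then $G'[a_0]$ is acyclic, and every leaf in $[n]$ lies below $a_0$. Sliding $v$ downwards links $G'[a_0]$ to both $G'_x$ and $G'_y$.
\end{proof}

\begin{prop}\label{prop:linkM}
Adjacent codes for $\MN_{n,k}$ give linked multinetworks.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:spr}, it suffices to show that they are within distance four. A change (W1) with $j'=j$ is a head move of the arc that enters the stub $j$. A change (W2) is the operation on the tree described in the proof of Proposition~\ref{prop:linkTC}, with an end in place of the leaf $x$, and this is a tail move.

For the other two cases, let $G$ be obtained by detaching a hybrid node $v$, and let $G^x$ be the result of interchanging the leaves $v$ and $x$ of $G$. The two arcs entering $v$ play symmetric roles in $G_x$, so $G_x=(G^x)_x$. Thus, once a head move has placed $v$ directly above $x$, we may replace $G$ with $G^x$ at no cost.

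A change (W1) with $j'\ne j$ leads from some $G[a]$ to some $G^x[a']$, where $x$ is the leaf at the end $j'$. This takes two head moves. Finally, interchanging $v$ successively with $x$, $y$ and $x$ transposes the labels $x$ and $y$ in $G$. Together with the move that returns $v$ to its original arc, this takes four head moves.
\end{proof}

\section{Mixing times}\label{sec:mixing}

We can now combine the results of the last two sections.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $\NN$ be $\BTC_{n,k}$ or $\MN_{n,k}$, and let $M=n+k\ge2$ and $b\ge0$. Let $P$ be a lazy Markov chain on $\NN$, reversible with respect to $\pi$, such that $P(N,N')\ge M^{-b}$ whenever $N\ne N'$ differ by an rNNI move. Then the spectral gap of $P$ is at least $M^{-c-2b}$, and
\[
t_{\rm mix}(\varepsilon)\le M^{c+2b}\log(1/\varepsilon)\qquad\text{for }0<\varepsilon\le1/2.
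\]
\end{thm}

\begin{proof}
Let $V\subseteq\NN$ with $0<\pi(V)\le1/2$, and put $U=\nu^{-1}(V)$. Then $\lambda(U)=\pi(V)$, and Proposition~\ref{prop:codes} gives
\[
\pi(V)\le2C'M^4\lambda(\partial U).
\]
Let $B$ be the set of elements of $\NN$, inside or outside $V$, that have an rNNI neighbour in $\NN$ on the other side. By Propositions~\ref{prop:linkTC} and~\ref{prop:linkM}, there is an absolute constant $q$ such that the network of any code in $\partial U$ is $q$-linked to a network on the other side. The linking sequence crosses the cut, so the first network is within distance $q$ of an element of $B$. By Lemma~\ref{lem:ball},
\[
\lambda(\partial U)\le(19M^2)^{2q}\,\pi(B).
\]
By reversibility and the hypothesis on $P$,
\[
2Q(V,V^c)=Q(V,V^c)+Q(V^c,V)\ge M^{-b}\pi(B).
\]
These three inequalities give $\Phi\ge M^{-b-O(1)}$, and hence $\gamma\ge M^{-2b-O(1)}$. Finally, $\min\pi\ge1/|\CC|$ and $|\CC|\le n!\,2^m(2m+k)!\le M^{O(M)}$, so \eqref{eq:mix} gives the bound on the mixing time.
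\end{proof}

The theorem applies to the standard Metropolis chains, in which
\[
P(N,N')=\frac1{36M^2}\min\Bigl\{1,\frac{\pi(N')}{\pi(N)}\Bigr\}
\]
for distinct neighbours $N,N'\in\NN$. Here neighbours can be defined either by rNNI moves or by rSPR moves. The hypothesis holds with an absolute constant $b$, by Lemma~\ref{lem:ball}. On $\BTC_{n,k}$ these chains are symmetric random walks, and $M<2n$, so they mix in $n^{O(1)}\log(1/\varepsilon)$ steps for every $k$.

We finish by letting the number of hybrid nodes vary. A \emph{vertical move} deletes an arc that enters a hybrid node and suppresses both of its ends, or does the reverse. Two networks of $\BTC_n$ are now neighbours if they differ by an rNNI move or by a vertical move. Let $\Delta=O(n^2)$ be a bound on the number of neighbours of a network.

\begin{cor}\label{cor:all}
Let $n\ge2$, and let $(p_0,\dots,p_{n-1})$ be a positive unimodal probability vector. Put $\hat\pi(N)=p_k/|\BTC_{n,k}|$ for $N\in\BTC_{n,k}$. The chain on $\BTC_n$ that moves from $N$ to each neighbour $N'$ with probability $\frac1{2\Delta}\min\{1,\hat\pi(N')/\hat\pi(N)\}$ has spectral gap at least $n^{-O(1)}$, uniformly in $p$. In particular, when $\hat\pi$ is the uniform distribution on $\BTC_n$, the chain mixes in $n^{O(1)}\log(1/\varepsilon)$ steps.
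\end{cor}

\begin{proof}
We use the decomposition theorem of Martin and Randall \citep{MR}. For a reversible chain and a partition of its states into blocks $\Omega_k$, it states that $\gamma\ge\frac12\bar\gamma\min_k\gamma_k$. Here $\gamma_k$ is the gap of the chain restricted to $\Omega_k$, with exits rejected, and $\bar\gamma$ is the gap of the projected chain $\bar P(k,k')=Q(\Omega_k,\Omega_{k'})/\hat\pi(\Omega_k)$. We take $\Omega_k=\BTC_{n,k}$. Then $\gamma_k\ge n^{-O(1)}$ by Theorem~\ref{thm:main}.

Let $k\le n-2$. Every network of $\Omega_{k+1}$ has a neighbour in $\Omega_k$, obtained by suppressing a token in one of its codes. Every network of $\Omega_k$ has a neighbour in $\Omega_{k+1}$, obtained by adding below the root a token that points to an unmarked fork. So there are at least $\max\{|\Omega_k|,|\Omega_{k+1}|\}$ neighbouring pairs between the two blocks, and
\[
Q(\Omega_k,\Omega_{k+1})\ge\frac{\min\{p_k,p_{k+1}\}}{2\Delta}.
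\]
Fix a mode of $p$. Given a cut of $\{0,\dots,n-1\}$, let $I$ be the side that does not contain the mode. Walk from the heaviest element of $I$ towards the mode. By unimodality, we leave $I$ through a pair of consecutive indices whose weights are both at least $p(I)/n$. Hence the projected chain has conductance at least $1/(2\Delta n)$, and $\bar\gamma\ge n^{-O(1)}$.

For the last claim, $|\BTC_{n,k}|$ increases with $k$ \citep[Lemma~2]{FYZ}, so the corresponding vector $p$ is unimodal. Since $\log|\BTC_n|=O(n\log n)$, we conclude with \eqref{eq:mix}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the space of binary tree-child networks has no bottleneck under rNNI moves, beyond polynomial factors, whatever the number of hybrid nodes. For trees, a proof of this kind can rely on the fact that any leaf may be removed and regrafted anywhere. For networks, a depth-first coding, which resembles the unique generation of \citep{CPS}, takes over this role. Acyclicity then turns into linear inequalities, and summing over the possible sets of marked forks gives a log-concave weight.

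For Bayesian inference, this means that a sampler targeting one of our prior distributions converges in polynomial time: the tree-child and acyclicity constraints do not by themselves trap it. The result does not extend to arbitrary posteriors, since data can make such chains exponentially slow even on trees \citep{MV}.

Several questions remain. Our exponent is large, mostly because of the simulation in Section~\ref{sec:simulation}, and the true order of the mixing time is unknown. Outside the tree-child class, our proof needs parallel arcs and the weights $1/|\Aut N|$, and we have not treated the uniform distribution on general networks without parallel arcs. It would also be interesting to know whether the walks on orchard and tree-based networks mix rapidly.

\end{document}
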